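# A direct proof of the Pich–Santhanam theorem on Extended Frege lower bounds and P ≠ NP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pich and Santhanam showed that certain Extended Frege lower bounds imply P ≠ NP, provided that the theory $\mathsf S^1_2$ proves a circuit lower bound for E and a reduction from learning to inverting a polynomial-time function. Their proof formalizes a witnessing theorem for SAT, using Nisan–Wigderson generators, approximate counting and the dual weak pigeonhole principle. We show that this formalization is unnecessary. The theorem follows by substituting constants into the contrapositive of its hypothesis. The same argument strengthens the conclusion to the existence of infinitely-often weak one-way functions.

## 1. Introduction

### Previous results

The main theorem of Pich and Santhanam [PS] has two hypotheses.

- **I.** $\mathsf S^1_2$ proves that a concrete function in E is hard to approximate by subexponential-size circuits.
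- **II.** $\mathsf S^1_2$ proves that a polynomial-time reduction turns circuits inverting a polynomial-time function $h$ into circuits that learn polynomial-size circuits.

Suppose also that some functions are hard to approximate by polynomial-size circuits, and that their circuit lower bounds have no polynomial-size Extended Frege (EF) proofs. The theorem concludes that P ≠ NP. Its quantitative form [PS, Theorems 5 and 9] assumes only that the lower bound in I is true, and adds it to EF as an axiom.

The proof in [PS] has four stages.

1. It invokes Jeřábek's formalized analysis of the Nisan–Wigderson generator [J04].
2. Using this and the calculus of approximate counting [J07], it proves a witnessing lemma in $\mathsf S^1_2+\mathrm{dWPHP}(\mathsf{PV})$: every small circuit that solves an explicit set of SAT instances yields an inverter for $h$ [PS, Lemma 2].
3. It eliminates the pigeonhole principle dWPHP by a lemma of Müller and Pich [MP], which builds on Buss's witnessing theorem.
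4. It translates the result into propositional logic, substitutes a SAT solver, and evaluates the resulting learner.

I know of no other proof. In later work, Arteche, Khaniki, Pich and Santhanam [AKPS] obtain a related implication for Implicit EF and #P. Khaniki, Pich and Sokolov [KPS] apply provable anticheckers to constructive EF lower bounds.

### What is new

We remove stages 1 and 2, and use only Buss's theorem in place of stage 3. The only reasoning we carry out inside arithmetic is pure logic.

The witnessing lemma is a statement about all circuits, but a propositional proof may depend on one particular circuit. If SAT is easy, some small circuit $C$ inverts $h$ everywhere. To apply II, we need only prove that the *estimated* success probability of this $C$ is at least $1/2$. That estimate is the output of a polynomial-time computation on fixed inputs, so EF can simply evaluate it.

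Evaluation of this kind is already used in [PS], for the learner in stage 4 and for the discrete logarithm in §6. Our observation is that applying it directly to the inverter makes the witnessing lemma unnecessary.

Section 3 contains the whole proof. Section 4 gives two by-products: $h$ is itself weakly one-way infinitely often, and the companion result [PS, Theorem 8] has the same short proof.

## 2. The statement

We use the formalizations of [PS, §2.4], with shorter notation. The language $\mathsf{PV}$ has symbols for polynomial-time algorithms, and $\mathsf{PV}_1\subseteq\mathsf S^1_2$ are the usual theories in this language. We identify a Boolean function with its truth table. $\mathrm{SAT}_n$ is satisfiability for formulas encoded by $n$ bits, where shorter formulas may be padded.

For a quantifier-free $\mathsf{PV}$-formula $\varphi$, we write $\|\varphi\|$ for its propositional translation at given input lengths. It says that the circuit evaluating $\varphi$ outputs 1. As usual, EF names the gates of circuits by extension variables.

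**Lower-bound formulas.** Define two polynomial-time predicates.

- $\mathrm{lb}(g,s,D)$ says that $D$ is not a circuit of size at most $s$ computing the table $g$.
- $\mathrm{avg}(y,E)$, for a table $y$ on $r$ variables, says that if $E$ is a circuit of size at most $2^{r/4}$, then $E$ disagrees with $y$ on at least a $1/2-2^{-r/4}$ fraction of inputs.

Let $\mathrm{tt}(g,s)$ be $\|\mathrm{lb}(g,s,D)\|$ with $g,s$ fixed and the bits of $D$ free. Let $\mathrm{Hard}(y)$ be the $\Pi^b_1$ formula $\forall E\,\mathrm{avg}(y,E)$.

Throughout, $H=(H_r)$ is a function in E such that $\mathrm{Hard}(H_r)$ is true for all $r\ge r_0$. The system $\mathrm{EF}^+$ is EF together with all substitution instances of the formulas $\|\mathrm{avg}(H_r,E)\|$, for $r\ge r_0$.

**Probabilities.** These are expressed through Jeřábek's estimator [J07]. A circuit $Q$ and a precision $1/q$ determine a number $r(Q,q)=\Theta(\log(|Q|+q))$. From a table $y$ on $r(Q,q)$ variables, the Nisan–Wigderson generator produces in polynomial time a list of inputs to $Q$. Let $\mathrm{Est}_q(Q,y)$ be the fraction of this list accepted by $Q$. By definition, the formula $\Pr[Q]_{1/q}<p$ is

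$$
\forall y\ \big(|y|=2^{r(Q,q)}\wedge \mathrm{Hard}(y)\ \to\ \mathrm{Est}_q(Q,y)<p\big),\tag{1}
$$

and likewise with $\ge$ in place of $<$.

The main theorem needs no analysis of the generator. We use only that if $Q$ computes a constant, then $\mathrm{Est}_q(Q,y)$ equals that constant.

**Hypothesis $\mathrm{II}_t$.** There is a polynomial-time function $h:\{0,1\}^m\to\{0,1\}^{u(m)}$ such that, for all constants $c,d$, there are a polynomial-time function $f$ and constants $n_0$ and $0<\epsilon<1$ with the following property.

Write $\ell=\lfloor n^\epsilon\rfloor$. Call $(n,m,C)$ *admissible* if $n>n_0$, $m\le n\le dm^d$, and $C$ is a circuit of size at most $cn^c$ with $u(m)$ inputs and $m$ outputs. For such a triple and a table $g$ on $\ell$ variables, define two circuits.

- $I_C(x)=1$ iff $h(C(h(x)))=h(x)$.
- $L_{C,g}(w)=1$ iff the learner $f(C)$, run on $1^\ell$ with random bits $w$ and membership queries to $g$, outputs a circuit that agrees with $g$ on at least a $1/2+1/\ell$ fraction of inputs.

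The property is that $\mathsf S^1_2$ proves, for all admissible $(n,m,C)$ such that $2^\ell$ is a length,

$$
\Pr[I_C]_{1/m}<\tfrac12\quad\vee\quad
\forall g\in\{0,1\}^{2^\ell}\,\forall D\ \Big(\mathrm{lb}(g,\ell^t,D)\ \vee\ \Pr[L_{C,g}]_{1/(2\ell)}\ge\tfrac1\ell\Big).\tag{2}
$$

In words, either $C$ fails to invert $h$, or $f(C)$ learns every function of circuit size at most $\ell^t$. This is the hypothesis of [PS, Theorem 9]. Our explicit restrictions $n>n_0$ and $m\le n$ only weaken it.

**Theorem 1** ([PS, Theorem 9]). *Let $k,t\ge1$ and assume $\mathrm{II}_t$. There are constants $a,b$ and $0<\epsilon<1$ such that the following holds for every $n$ with $\ell=\lfloor n^\epsilon\rfloor\ge2$. Suppose that some $g:\{0,1\}^\ell\to\{0,1\}$ satisfies:*

*(i) no circuit of size at most $b\ell^b$ agrees with $g$ on at least a $1/2+1/\ell$ fraction of inputs;*

*(ii) $\mathrm{tt}(g,\ell^t)$ has no $\mathrm{EF}^+$-proof of size at most $2^{a\ell}$.*

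*Then $\mathrm{SAT}_n$ has no circuit of size $n^k$.*

**A note on input lengths.** The conclusion printed in [PS] uses the letter $n$ both for the length of the SAT instances and for the number of variables of $g$. The proof there obtains, from a circuit for $\mathrm{SAT}_n$, a learner on $\lfloor n^\epsilon\rfloor$ variables, and then writes $n$ for $\lfloor n^\epsilon\rfloor$. Theorem 1 keeps the two lengths apart and is the statement that argument establishes. Neither proof gives a pointwise version with the two lengths equal, and I do not claim one.

The distinction does not affect the asymptotic conclusions. Every $\ell$ equals $\lfloor n^\epsilon\rfloor$ for $n=\lceil\ell^{1/\epsilon}\rceil$. So if functions satisfying (i) and (ii) exist at infinitely many lengths, or at all large lengths, then the lower bound for SAT holds at infinitely many lengths, or at all large lengths, respectively.

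## 3. The proof

We use two textbook theorems, both of which also underlie the proof in [PS]. See [K, Chapters 7 and 9].

- **Buss's witnessing theorem** [B]. If $\varphi$ is quantifier-free and $\mathsf S^1_2\vdash\exists e\,\varphi(x,e)$, then $\mathsf{PV}_1\vdash\varphi(x,W(x))$ for some $\mathsf{PV}$-function $W$.
- **Cook's translation** [C]. If $\varphi$ is quantifier-free and $\mathsf{PV}_1\vdash\varphi$, then $\|\varphi\|$ has EF-proofs of size polynomial in the input lengths.

Recall also that EF-proofs admit substitution with polynomial overhead, and that EF proves the value of a circuit on a fixed input by evaluating it gate by gate. The following lemma is a routine combination of these facts.

**Lemma 2.** *Let $T$ and $\varphi$ be quantifier-free, and suppose that*

$$
\mathsf S^1_2\vdash\ \mathrm{Hard}(y_1)\wedge\mathrm{Hard}(y_2)\wedge T(z,y_1,y_2)\ \to\ \varphi(z,v).
$$

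*Fix $z$ and $y_1,y_2\in\{H_r:r\ge r_0\}$ such that $T(z,y_1,y_2)$ is true. Then $\|\varphi(z,v)\|$, with the bits of $v$ free, has an $\mathrm{EF}^+$-proof of size polynomial in $|z|+|y_1|+|y_2|+|v|$.*

*Proof.* The universal quantifiers in the two premises $\mathrm{Hard}(y_i)$ become existential in prenex form. By Buss's theorem there are $\mathsf{PV}$-functions $W_1,W_2$ of $(z,y_1,y_2,v)$ such that $\mathsf{PV}_1$ proves

$$
\mathrm{avg}(y_1,W_1)\wedge\mathrm{avg}(y_2,W_2)\wedge T(z,y_1,y_2)\ \to\ \varphi(z,v).
$$

Take the EF-proof of its translation and substitute the given $z,y_1,y_2$. The first two premises become substitution instances of axioms of $\mathrm{EF}^+$. The third is true and has no free inputs, so EF proves it by evaluation. Apply modus ponens. ∎

### Proof of Theorem 1

Suppose that $\mathrm{SAT}_n$ has a circuit of size $n^k$ and that $g$ satisfies (i). We show that (ii) fails. Assume first that $n$ is sufficiently large.

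**Step 1: take a perfect inverter.** The question whether a given prefix extends to an $m$-bit $h$-preimage of a given string is in NP. By the Cook–Levin theorem, it reduces in polynomial time to a SAT instance of length at most $m^K$, for an integer $K\ge1$ depending only on $h$.

Put $m=\lfloor n^{1/K}\rfloor$. With $m$ calls to the circuit for $\mathrm{SAT}_n$, we find a preimage bit by bit. This gives a circuit $C$ that inverts $h$ on all $m$-bit inputs. Its size is at most $cn^c$, where $c$ depends only on $k$ and $h$. Moreover, $m\le n<(2m)^K\le dm^d$ for $d=2^K$.

Let $f,n_0,\epsilon$ be given by $\mathrm{II}_t$ for these constants $c,d$. Then $(n,m,C)$ is admissible.

**Step 2: take the contrapositive of (2).** Write $z=(1^n,1^m,C,g)$, regarded in this step as a tuple of variables. Let $T(z,y_1,y_2)$ be the polynomial-time predicate saying that:

- $(n,m,C)$ is admissible and $|g|=2^\ell$;
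- $y_1$ and $y_2$ are tables on $r(I_C,m)$ and $r(L_{C,g},2\ell)$ variables, respectively;
- $\mathrm{Est}_m(I_C,y_1)\ge1/2$ and $\mathrm{Est}_{2\ell}(L_{C,g},y_2)<1/\ell$.

By definition (1), hard tables $y_1,y_2$ satisfying $T$ are counterexamples to the two probability statements in (2). Hence, by logic alone,

$$
\mathsf S^1_2\vdash\ \mathrm{Hard}(y_1)\wedge\mathrm{Hard}(y_2)\wedge T(z,y_1,y_2)\ \to\ \mathrm{lb}(g,\ell^t,D).\tag{3}
$$

**Step 3: check that $T$ is true.** Take the actual $C$ and $g$, and let $y_1,y_2$ be the tables of $H$ on the required numbers of variables. Both numbers are at least $r_0$ because $n$ is large.

By Step 1, $I_C$ is identically 1, so its estimate is 1.

The learner $f(C)$ has size $n^{O(1)}=\ell^{O(1)}$. Choose $b$ so that every circuit it can output has size at most $b\ell^b$. By (i), $L_{C,g}$ is identically 0, so its estimate is 0.

Thus $T$ is true. The objects $z,D,I_C,L_{C,g}$ have size $2^{O(\ell)}$, and therefore so do $y_1,y_2$. Lemma 2, applied to (3), gives an $\mathrm{EF}^+$-proof of $\mathrm{tt}(g,\ell^t)$ of size at most $2^{a\ell}$, with $a$ independent of $n$, $C$ and $g$. So (ii) fails.

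Finally, for the finitely many remaining $n$, enlarge $b$ so that every function on $\ell$ variables has a circuit of size $b\ell^b$. Since $\ell\ge2$, no $g$ satisfies (i) at those lengths. ∎

### The theorem for EF

Formally, Condition I says that $\mathsf S^1_2$ proves $\mathrm{Hard}(F(1^{2^r}))$ for all $r\ge r_0$, as a single universal statement. Here $F$ is a $\mathsf{PV}$-function with $F(1^{2^r})=H_r$. The second part of the next corollary is the theorem announced in the abstract of [PS].

**Corollary 3.** *Assume $\mathrm{II}_t$. Let $(g_\ell)$ be a sequence such that, for all $a,b$, conditions (i) and (ii) hold together for infinitely many $\ell$. Then $\mathrm{SAT}\notin\mathrm{P/poly}$, and so $\mathrm P\ne\mathrm{NP}$. Under Condition I, the same holds with EF in place of $\mathrm{EF}^+$.*

The formula $\mathrm{tt}(g_\ell,\ell^t)$ has size $2^{\Theta(\ell)}$. So the assumption holds whenever $(g_\ell)$ is hard to approximate by polynomial-size circuits at all large lengths and these formulas require superpolynomial-size proofs.

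*Proof.* For each $k$, Theorem 1 shows that $\mathrm{SAT}_n$ has no circuit of size $n^k$ for infinitely many $n$ of the form $\lceil\ell^{1/\epsilon}\rceil$.

Under Condition I, apply the theorems of Buss and Cook to the provable lower bound, and evaluate $F$. This gives polynomial-size EF-proofs of $\|\mathrm{avg}(H_r,E)\|$, and hence of all its substitution instances. So EF simulates $\mathrm{EF}^+$ with polynomial overhead. ∎

## 4. Two by-products

### The function $h$ is one-way

SAT was used only to obtain an inverter, so the conclusion can be strengthened. Here, and only here, we need the accuracy of the estimator ([NW]; [J07, Theorem 2.7 and Lemma 2.14]). If $y$ is a table on $r(Q,q)$ variables and $\mathrm{Hard}(y)$ holds, then

$$
\big|\mathrm{Est}_q(Q,y)-\Pr_x[Q(x)=1]\big|\le 1/q.\tag{4}
$$

We use only the truth of (4), not its provability in any theory.

**Theorem 4.** *Under the assumptions of Corollary 3, every polynomial-size circuit family $(C_m)$ satisfies*

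$$
\Pr_{x\in\{0,1\}^m}\big[h(C_m(h(x)))=h(x)\big]<\tfrac12+\tfrac1m
$$

*for infinitely many $m$.*

*Proof.* Suppose that a family of size at most $cm^c$ succeeds with probability at least $1/2+1/m$ for all large $m$. Apply $\mathrm{II}_t$ with this $c$ and $d=1$. In place of Step 1, take $n=m$ and $C=C_m$.

By (4), $\mathrm{Est}_m(I_C,y_1)\ge1/2$. Apart from admissibility, this is all that Steps 2 and 3 require of $C$. They therefore give constants $a,b$ such that (i) and (ii) cannot hold together at any large $\ell$. This contradicts the assumption on $(g_\ell)$. ∎

### Reductions from SAT to inversion

The witnessing lemma has one other application in [PS], and it can be removed there too. Let $\mathrm{Sat}(x,v)$ say that the assignment $v$ satisfies the formula encoded by $x$.

**Theorem 5** ([PS, Theorem 8]). *Assume the variant of $\mathrm{II}_t$ in which $2^\ell$ need not be a length and the second disjunct of (2) is replaced by*

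$$
\forall x,v\in\{0,1\}^\ell\ \big(\mathrm{Sat}(x,v)\to\mathrm{Sat}(x,B(x))\big),\qquad\text{where }B=f(C).
$$

*If $\mathrm{EF}^+$ is not polynomially bounded, then $\mathrm{SAT}\notin\mathrm{P/poly}$.*

*Proof.* Suppose that $\mathrm{SAT}_n$ has circuits of size $n^k$ for all large $n$, and fix the constants as in Step 1. Let $\tau$ be a sufficiently long tautology, and let $x\in\{0,1\}^\ell$ encode $\neg\tau$. Put $n=\lceil\ell^{1/\epsilon}\rceil$, take $m$ and $C$ from Step 1, and let $z=(1^n,1^m,C,x)$.

Let $T$ say that $(n,m,C)$ is admissible, $|x|=\ell$, $y_1$ is a table on $r(I_C,m)$ variables, $\mathrm{Est}_m(I_C,y_1)\ge1/2$, and $\neg\mathrm{Sat}(x,B(x))$. As in Step 2, $\mathsf S^1_2$ proves, for $v\in\{0,1\}^\ell$,

$$
\mathrm{Hard}(y_1)\wedge T\ \to\ \neg\mathrm{Sat}(x,v).
$$

For the appropriate table $y_1$ of $H$, the predicate $T$ is true, because $I_C$ is identically 1 and $x$ is unsatisfiable. Lemma 2, with $y_2=y_1$, gives an $\mathrm{EF}^+$-proof of $\|\neg\mathrm{Sat}(x,v)\|$ of size $\ell^{O(1)}$. By the usual induction on subformulas, EF proves in polynomial size that this formula is equivalent to $\tau(v)$. Hence $\mathrm{EF}^+$ is polynomially bounded. ∎
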